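\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notes}{Notes}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\G{{\rm G}_2}
\def\w{\wedge}
\def\Nh{\hat{N}}
\def\Nt{\tilde{N}(t)}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}

\begin{document}

\title{Desingularization of Coassociative 4-folds\\ for Generic Closed $\G$ Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $N$ be a compact coassociative 4-fold with conical singularities in a 7-manifold with a closed $\G$ structure, and choose an asymptotically conical coassociative model in $\R^7$ for each singular point. We prove that, when the $\G$ structure is generic in its cohomology class, $N$ can be desingularized using these models if and only if one cohomological condition holds. The models may have any rate $\lambda<1$, and no stability or integrability is required of the cones. For an arbitrary closed $\G$ structure the same conclusion holds when an explicit finite-dimensional space vanishes, and it always holds after a small exact change of the 3-form. We also show that every asymptotically conical coassociative 4-fold occurs as such a model, and that genericity cannot be omitted.
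\end{abstract}

\section{Introduction}

Coassociative 4-folds, introduced by Harvey and Lawson \cite{HL}, are the 4-dimensional submanifolds on which the 3-form $\varphi$ of a $\G$ structure vanishes. When $\varphi$ is closed, the compact ones form smooth moduli spaces \cite{McLean}. The simplest way for them to degenerate is to develop conical singularities, and the desingularization problem asks for a converse. One is given a conically singular (CS) coassociative 4-fold $N$, with cones $C_i$ over links $\Sigma_i$, and asymptotically conical (AC) coassociative 4-folds $A_i\subseteq\R^7$ with the same cones and rates $\lambda_i<1$. Is $N$ a limit of nonsingular coassociative 4-folds which look like $tA_i$ near the singular points?

Lotay \cite[Theorem 1.1]{Lotay1} showed that it is if $b^1(\Sigma_i)=0$ and $\lambda_i<-2$ for all $i$. In this article we answer the question for generic closed $\varphi$, with no restriction on the cones or the rates.

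\subsection{Motivation}

We know of two later theorems which go beyond \cite{Lotay1}. In \cite{Lotay2}, Lotay allows any link and rates $\lambda<-\frac12$, provided that a \emph{matching condition} holds. It has a topological part and an analytic part. The latter asks that the leading terms of the AC model extend to closed self-dual 2-forms on the nonsingular part of $N$. Englebert \cite{Englebert} allows all rates $\lambda<1$ in the related setting of Cayley submanifolds. He assumes that $N$, the AC models and the cones are all unobstructed as Cayley submanifolds.

Both are sufficient conditions with an analytic hypothesis. The first omits natural models: a general affine surface of degree at least 3 in $\C^3$ has rate $0$, and no translation improves this. In the second, Cayley unobstructedness is a restrictive demand on a coassociative 4-fold. Even a compact nonsingular one in a torsion-free $\G$ manifold $M$ is obstructed as a Cayley submanifold of $S^1\times M$ when $b^1>0$. Our aim is to remove the analytic hypotheses for generic $\varphi$, leaving a condition that is also necessary.

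Several of our tools have precedents. The topological condition, and the use of Jacobi fields to improve the approximate solution, come from \cite{Lotay2}; compare Joyce \cite{Joyce}. Gluing slowly decaying models by means of weighted estimates is done in \cite{Englebert}. Patching right inverses with logarithmic cut-offs, and the differential inequality in Lemma \ref{vanish}, are standard in gauge theory \cite{Donaldson,DK}. Generic smoothness of moduli spaces of CS coassociative 4-folds with given cones is studied in \cite[\S9]{LotayCS}. Bera \cite{Bera} treats arbitrary associative cones by stratifying the space of links, and our stratification in \S\ref{s6} is in the same spirit. Removing obstructions by connected sums, as we do in \S\ref{s8}, is an idea of Taubes \cite{Taubes}.

\subsection{Summary}

Definitions and the linear theory that we quote are in \S\ref{s2}. In \S\ref{s3} we describe two obstructions. The first is topological. The standard 3-form on $\R^7$ has a primitive, whose restriction to $A_i$ is closed and so gives a class $Y(A_i)\in H^2(\Sigma_i)$. We call the $A_i$ \emph{balanced} if
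\begin{equation}\label{bal}
\big(Y(A_1),\ldots,Y(A_s)\big)\in\operatorname{Im}\Big(H^2(\Nh)\to\textstyle\bigoplus_iH^2(\Sigma_i)\Big),
\end{equation}
where $\Nh$ is the nonsingular part of $N$. The second obstruction is a finite-dimensional space $\cO_\delta(N)$ of exact anti-self-dual 2-forms on $\Nh$, defined for $\delta<1$.

We build an approximate desingularization in \S\ref{s4} and correct it in \S\ref{s5}. In \S\ref{s6} we prove that, for generic $\varphi$, the spaces $\cO_\delta(N)$ vanish for all $N$ and $\delta$ at once. These results are combined in \S\ref{s7} to give our main theorem.

\begin{thm}\label{thmA}
Let $\cP$ be the space of closed $\G$ structures in a given cohomology class on a 7-manifold $M$. There is a comeagre, and hence dense, subset $\cP_{\rm reg}\subseteq\cP$ with the following property. Let $\varphi\in\cP_{\rm reg}$ and let $N$ be any CS coassociative 4-fold in $(M,\varphi)$, with cones $C_1,\ldots,C_s$. Let $A_i\subseteq\R^7$ be any coassociative 4-fold which is AC to $C_i$, with any rate $\lambda_i<1$. Then the following are equivalent.
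\begin{itemize}
\item[\rm(i)] The $A_i$ are balanced.
\item[\rm(ii)] There is a smooth family $\{N'(t):t\in(0,\tau)\}$ of compact, nonsingular, coassociative 4-folds in $(M,\varphi)$ which is a desingularization of $N$ modelled on the $A_i$, in the sense of Definition \ref{model}. In particular, $N'(t)\to N$ as currents when $t\to0$.
\item[\rm(iii)] Such $N'(t)$ exist for some sequence of values $t\to0$.
\end{itemize}
\end{thm}

If $b^1(\Sigma_i)=0$ for all $i$ then (i) is automatic. So for generic $\varphi$ the hypothesis $\lambda_i<-2$ in \cite[Theorem 1.1]{Lotay1} can simply be deleted.

Theorem \ref{thmA} says nothing about a particular $\varphi$, such as a torsion-free one. That case is covered by the next result.

\begin{thm}\label{thmB}
Let $\varphi$ be any closed $\G$ structure on $M$ and let $N$ be a CS coassociative 4-fold. Let $A_1,\ldots,A_s$ be balanced AC coassociative 4-folds with the same cones as $N$ and with rate $\lambda<1$. Let $\delta\in(-2,1)$. Suppose that $\delta>\lambda$ or, more generally, that the $A_i$ match $N$ at level $\delta$ as in Definition \ref{match}.
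\begin{itemize}
\item[\rm(a)] If $\cO_\delta(N)=0$, then statement {\rm(ii)} of Theorem \ref{thmA} holds.
\item[\rm(b)] In general, it holds with $N'(t)$ coassociative for $\varphi+d\beta(t)$. Here $\beta(t)=o(t^{1-\delta})$ is a smooth path in a fixed space, of dimension $\dim\cO_\delta(N)$, of 2-forms compactly supported away from the singular points.
\end{itemize}
\end{thm}

\begin{remark}
By Lemma \ref{vanish}, $\cO_\delta(N)=0$ for $\delta<k_\Sigma-2$, where $k_\Sigma>0$ depends only on the links. Taking $\delta$ just above $-2$ in (a) recovers the main existence theorems of \cite{Lotay1} and \cite{Lotay2}. Taking $\delta$ as large as the lemma allows, matching suffices for all $\lambda<1$ with $\lambda<\frac12(k_\Sigma-1)$. For every cone this range is larger than $\lambda<-\frac12$.
\end{remark}

In \S\ref{s8} we show that every AC coassociative 4-fold occurs in some instance of Theorem \ref{thmA}. We also give a closed $\varphi$ for which (i) holds and (iii) fails.

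\begin{notes}\leavevmode
\begin{itemize}
\item[(a)] Manifolds are second countable, submanifolds are embedded and cohomology is real. We do not assume that $M$ is compact.
\item[(b)] We give $\cP$ the topology of smooth convergence on compact sets. It is a $G_\delta$ subset of a closed affine subspace of a separable Fr\'echet space, so it is a second countable Baire space.
\item[(c)] The letter $c$ denotes positive constants independent of $t$.
\end{itemize}
\end{notes}

\section{Coassociative 4-folds with conical ends}\label{s2}

\subsection{Basic definitions}

On $\R^7$ let
$$\varphi_0=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356},\qquad\psi_0=\tfrac13\,x\lrcorner\varphi_0,$$
so that $d\psi_0=\varphi_0$.

\begin{dfn}
A \emph{$\G$ structure} on a 7-manifold $M$ is a 3-form $\varphi$ which is linearly equivalent to $\varphi_0$ at each point. It determines a metric and an orientation. A 4-dimensional submanifold $P$ is \emph{coassociative} if $\varphi|_P=0$, and is then oriented by $*\varphi|_P$. All our $\G$ structures are closed.
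\end{dfn}

For a map $f:P\to M$ and a section $w$ of $f^*TM$, put $\jmath_fw=f^*(w\lrcorner\varphi)$. We write $\jmath$ when $f$ is an inclusion. If $P$ is coassociative then $\jmath$ vanishes on $TP$ and maps the normal bundle isomorphically onto $\Lambda^2_+T^*P$ \cite[Proposition 4.2]{McLean}.

Let $\exp$ be the exponential map of an auxiliary metric on $M$, and define
$$f_w=\exp_f(w),\qquad G(f,w)=\int_0^1f_{\theta w}^*\big(\partial_\theta f_{\theta w}\lrcorner\varphi\big)\,d\theta.$$
The value of the 2-form $G(f,w)$ at a point is a smooth function of the 1-jet of $w$ there. It vanishes at $w=0$ and its linear part is $\jmath_fw$. Cartan's homotopy formula gives the following.

\begin{lemma}\label{homotopy}
We have $f_w^*\varphi=f^*\varphi+dG(f,w)$. If the maps $f_{\theta w}$, $\theta\in[0,1]$, take values in an open set on which $\varphi=d\psi$, then $f_w^*\psi-f^*\psi-G(f,w)$ is exact.
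\end{lemma}

By approximation, the first identity holds in the sense of distributions when $w$ is only $C^1$.

\subsection{CS and AC coassociative 4-folds}\label{s22}

By a \emph{cone} we mean the cone $(0,\infty)\times\Sigma\subseteq\R^7$ over a compact 3-dimensional submanifold $\Sigma\subseteq S^6$, possibly disconnected. We write $r=|x|$.

\begin{dfn}
Let $N\subseteq M$ be compact and connected, and suppose that $\Nh=N\setminus\{z_1,\ldots,z_s\}$ is coassociative. Identify disjoint neighbourhoods $V_i$ of the points $z_i\in N$ with balls in $\R^7$, so that $z_i=0$ and $\varphi(0)=\varphi_0$. We say that $N$ is \emph{CS} with cones $C_i$ and rate $\mu\in(1,2)$ if a punctured neighbourhood of each $z_i$ in $N$ is parametrised by
$$x\mapsto x+u_N(x),\quad x\in C_i,\ r<\epsilon,\qquad|\nabla^ju_N|\leq c_jr^{\mu-j}\ \text{ for all }j.$$

A closed coassociative submanifold $A_i\subseteq\R^7$ is \emph{AC} to $C_i$ with rate $\lambda<1$ if the complement of a compact subset is parametrised by
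$$x\mapsto x+u_A(x),\quad x\in C_i,\ r>R,\qquad|\nabla^ju_A|\leq c_jr^{\lambda-j}\ \text{ for all }j.$$
\end{dfn}

We write $A$, $C$, $\Sigma$ and $V$ for the disjoint unions over $i$. The rate of an AC 4-fold can be increased, so we use one rate $\lambda$ for all the $A_i$. The parametrised regions are the \emph{ends}, and $K_N\subseteq\Nh$ and $K_A\subseteq A$ are their compact complements. After shrinking $V$ and the ends, we may suppose that the auxiliary metric is Euclidean on $V$, that $V_i$ contains the ball of radius $3\epsilon$, and that $|u_N|,|u_A|\leq r/2$.

A \emph{radius function} on $\Nh$ or $A$ is a smooth positive function $\rho$ which equals $r$ on the ends. For a tensor $\xi$ and a positive function $h$, the notation
$$\xi=O(h)\quad\text{means}\quad|\nabla^j\xi|\leq c_j\,h\,\rho^{-j}\ \text{ for all }j\geq0.$$
When there is a parameter $t$, the $c_j$ are independent of it.

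Let $\psi$ be the primitive of $\varphi$ on $V$ given by radial integration. Then $\psi-\psi_0$ \emph{vanishes to second order} at each $z_i$, meaning that it is bounded by $c|x|^2$. A closed 2-form on the ends of $\Nh$ which is $O(r^\delta)$ with $\delta>-2$ is exact there, because its periods are at most $cr^{\delta+2}$ for all small $r$. In particular, $\psi|_{\Nh}$ is exact on the ends.

\subsection{Weighted Banach spaces and elliptic operators}

Fix $a\in(0,1)$. The weighted H\"older space $C^{k,a}_\delta$ has the norm
$$\|\xi\|_{C^{k,a}_\delta}=\sup_x\,\rho(x)^{-\delta}\Big(\sum_{j=0}^k\rho(x)^j|\nabla^j\xi(x)|+\rho(x)^{k+a}[\nabla^k\xi]_{a,B_x}\Big),$$
where $B_x$ is the ball about $x$ whose radius is a small fixed multiple of $\rho(x)$. Omitting the last term defines $C^k_\delta$.

We quote the Fredholm theory of Lockhart and McOwen \cite{LM}. For its H\"older version see \cite{MP} and \cite{Marshall}. We write $d^-$ for the anti-self-dual part of $d$ on 1-forms.

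\begin{thm}\label{fred}
Let $P$ be an oriented Riemannian 4-manifold with ends like those of $\Nh$ or $A$. Let $D$ be one of the elliptic operators
$$d^-+d^*:\Lambda^1\to\Lambda^2_-\oplus\Lambda^0,\qquad d+d^*:\Lambda^2_\pm\oplus\Lambda^4\to\Lambda^3.$$
The solutions of $D\xi=0$, or of $D^*\xi=0$, of any given rate form a finite-dimensional space. For $\gamma$ outside a closed discrete set, which depends only on the cones, $D:C^{1,a}_\gamma\to C^{0,a}_{\gamma-1}$ is Fredholm. Its image is then the $L^2$ annihilator of $\{\xi=O(\rho^{-3-\gamma}):D^*\xi=0\}$, and this last space is locally constant in $\gamma$.
\end{thm}

We call $\delta$ \emph{noncritical} if none of $\delta$, $\delta+1$ and $-4-\delta$ lies in any of these discrete sets.

\section{Obstructions}\label{s3}

\subsection{The topological obstruction}

\begin{dfn}\label{Ntdef}
For small $t>0$ let
$$A(t)=t\big(K_A\cup\{R<r<\epsilon/t\}\big)\subseteq tA,\qquad N(t)=K_N\cup\{tR<r<\epsilon\}\subseteq\Nh.$$
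Each contains a copy of the \emph{neck} $C\cap\{tR<r<\epsilon\}$. Identifying these copies gives a compact oriented 4-manifold $\Nt$. The radius function of $\Nh$ and the dilated radius function of $A$ define a function $\rho\geq ct$ on $\Nt$. We give $\Nt$ a metric by interpolating between those of $tA$ and $\Nh$ over $t^{1/2}\leq r\leq2t^{1/2}$. The resulting weighted spaces are written $C^{k,a}_{\delta,t}$.
\end{dfn}

\begin{dfn}\label{model}
Submanifolds $N'(t)$ form a \emph{desingularization of $N$ modelled on $A$} if they are the images of embeddings $F_t:\Nt\to M$ such that, as $t\to0$:
\begin{itemize}
\item[(a)] $F_t$ converges to the inclusion in $C^1$ on compact subsets of $\Nh$;
\item[(b)] for some points $p_i(t)\to z_i$, the map $x\mapsto t^{-1}\big(F_t(tx)-p_i(t)\big)$ converges to the inclusion in $C^1$ on compact subsets of $A_i$;
\item[(c)] $|dF_t|\leq c$.
\end{itemize}
\end{dfn}

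For fixed small $r_0$ and all small $t$, the image of $\{\rho\leq r_0\}$ then lies in $V$ and has volume at most $cr_0^4$. With (a), this shows that $N'(t)\to N$ as currents.

The form $\psi_0|_A$ is closed. Let $Y(A)\in H^2(\Sigma)$ be its class on the ends. As in \eqref{bal}, $A$ is \emph{balanced} if $Y(A)$ is the restriction of a class in $H^2(\Nh)$. The cones are coassociative, being limits of $tA$, so $\psi_0|_C=0$ and $\psi_0|_A=O(r^\lambda)$. Hence $Y(A)=0$ if $\lambda<-2$.

Balancing is necessary, even if the $\G$ structure is allowed to vary.

\begin{prop}\label{necessary}
Let $\varphi_t\to\varphi$ in $\cP$ along a sequence $t\to0$. If $N$ has a desingularization modelled on $A$ with $F_t^*\varphi_t=0$, then $A$ is balanced.
\end{prop}

\begin{proof}
Let $S$ be a smooth 2-cycle in $\Sigma$, and let $S_r$ be its copy at radius $r$. Fix a small $r_0$ and suppose that $S_{r_0}=\partial W$ for a 3-chain $W$ in $\Nh$. It suffices to show that $\langle Y(A),S\rangle=0$.

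Write $\varphi_t=\varphi+d\beta_t$. The form $F_t^*(\psi+\beta_t)$ is closed on $\{\rho\leq r_0\}$, so its integral $J_t$ over $S_r$ is independent of $r\in[2tR,r_0]$. Since $\int_WF_t^*\varphi_t=0$, Stokes' Theorem gives
$$J_t=\int_{\partial W}F_t^*\psi-\int_WF_t^*\varphi.$$
For small $t$, by (a) and Lemma \ref{homotopy}, we may replace $F_t$ here by the inclusion of $\Nh$. As $\psi|_{\Nh}$ is exact on the ends, $J_t=0$.

Now compute $J_t$ at $r=2tR$. We may use any primitive of $\varphi_t$ on $V_i$, and we take the radial one centred at $p_i(t)$. Then (b) gives $t^{-3}J_t\to\langle Y(A),S\rangle$.
\end{proof}

\subsection{Exact anti-self-dual forms}

\begin{dfn}
For $P$ as in Theorem \ref{fred}, let $\cE_\delta(P)$ be the space of exact anti-self-dual 2-forms on $P$ which are $O(\rho^{-4-\delta})$. Let $k_\Sigma>0$ be the square root of the least eigenvalue of the Laplacian on coexact 1-forms on $\Sigma$.
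\end{dfn}

These spaces are finite-dimensional, and $\cE_\delta(\Nh)$ increases with $\delta$.

\begin{lemma}\label{vanish}
We have $\cE_\delta(\Nh)=0$ for $\delta<k_\Sigma-2$, and $\cE_\delta(A)=0$ for $\delta>-k_\Sigma-2$.
\end{lemma}

\begin{proof}
Let $\omega=db\in\cE_\delta(P)$, and let $\omega_r$ be its restriction to $\{r\}\times\Sigma$, viewed as a form on $\Sigma$. Let $I(r)$ be the integral of $|\omega|^2$ over the compact region bounded by $\{r\}\times\Sigma$. Since $|\omega|^2{\rm vol}=-\omega\w\omega$,
$$I(r)=\Big|\int_{\{r\}\times\Sigma}b\w db\,\Big|\leq k_\Sigma^{-1}\|\omega_r\|^2_{L^2(\Sigma)}.$$
The inequality holds because only the coexact part of $b|_{\{r\}\times\Sigma}$ contributes.

The form $|\omega|^2{\rm vol}$ is conformally invariant, and on a cylinder an anti-self-dual form satisfies $|\omega|^2=2|\omega_r|^2$. So, as we go out along the ends,
\begin{equation}\label{energy}
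r|I'(r)|=\big(2+o(1)\big)\|\omega_r\|^2_{L^2(\Sigma)}\geq\big(2k_\Sigma-o(1)\big)I(r).
\end{equation}
If $\omega\neq0$, then $I$ and hence $r|I'|$ grow at least like $e^{2k|\log r|}$ for every $k<k_\Sigma$. But $r|I'(r)|\leq cr^{-4-2\delta}$. Thus $k_\Sigma\leq2+\delta$ on $\Nh$, and $k_\Sigma\leq-2-\delta$ on $A$.
\end{proof}

\begin{lemma}\label{pairing}
Let $\delta<1$ and $\omega\in\cE_\delta(\Nh)$. If $\gamma\in C^1_1(\Lambda^2T^*\Nh)$ is either self-dual or closed, then $\int_{\Nh}\gamma\w\omega=0$.
\end{lemma}

\begin{proof}
If $\gamma$ is self-dual the integrand is zero. If it is closed, radial integration from $r=0$ gives $\gamma=db$ on the ends, with $|b|\leq cr^2$. Let $\chi$ be a cut-off supported on the ends and equal to 1 near $r=0$. Then $\gamma-d(\chi b)$ is closed and compactly supported, so it pairs to zero with the exact form $\omega$. The integral of $d(\chi b)\w\omega$ is the limit as $r\to0$ of boundary terms bounded by $cr^{1-\delta}$, so it is also zero.
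\end{proof}

\subsection{Moving the singular points}

Part of $\cE_\delta(\Nh)$ can be dealt with by gluing in the $A_i$ at points near the $z_i$. The obstruction space is the remaining part.

\begin{dfn}\label{Odef}
A \emph{displacement} is a pair $(X,\beta)$, consisting of a vector field and a 2-form on $M$, such that $d\beta=\mathcal{L}_X\varphi$ and $\beta$ vanishes to second order at each $z_i$. For $\delta<1$ define
$$\cO_\delta(N)=\Big\{\omega\in\cE_\delta(\Nh):\int_{\Nh}\beta\w\omega=0\text{ for all displacements }(X,\beta)\Big\}.$$
\end{dfn}

The integral depends on the displacement only through the vectors $X(z_i)$. Indeed, if these vanish then $\beta|_{\Nh}$ is the sum of the self-dual form $\jmath X$ and a closed form, both in $C^1_1$, and Lemma \ref{pairing} applies.

\begin{lemma}\label{move}
For $p=(p_1,\ldots,p_s)$ near $0$ in $(\R^7)^s$ there are diffeomorphisms $\phi_p$ of $M$ and 2-forms $\beta_p$, smooth in $p$, with the following properties. We have $\phi_0={\rm id}$, $\beta_0=0$ and $\phi_p^*\varphi=\varphi+d\beta_p$. On a fixed neighbourhood of $z_i$ the map $\phi_p$ is affine, with $\phi_p(z_i)=p_i$, and $\beta_p$ vanishes to second order at $z_i$.

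In particular, differentiating at $p=0$ gives displacements with arbitrary values $X(z_i)$.
\end{lemma}

\begin{proof}
The ${\rm GL}(7,\R)$ orbit of $\varphi_0$ is open. So there are matrices $L_i(p)$, smooth in $p$, with $L_i(0)=1$ and $L_i(p)^*\big(\varphi(p_i)\big)=\varphi_0$. Let $\chi$ be a cut-off compactly supported in $V$ and equal to 1 near the $z_i$. Put $\phi_p(x)=x+\chi(x)\big(p_i+L_i(p)x-x\big)$ on $V_i$, and extend by the identity.

The form $\phi_p^*\psi-\psi$ is a compactly supported primitive of $\phi_p^*\varphi-\varphi$, and the latter vanishes at $z_i$. Hence the first-order Taylor polynomial of $\phi_p^*\psi-\psi$ at $z_i$ is closed. Let $b_i$ be its radial primitive, and take $\beta_p=\phi_p^*\psi-\psi-\sum_id(\chi b_i)$.
\end{proof}

\begin{dfn}\label{transverse}
Let $E$ be a finite-dimensional normed space. For $e\in E$ near $0$, let $\beta_e$ be a smooth family of 2-forms on $M$ which vanish to second order at the $z_i$, with $\beta_0=0$. Write $\varphi_e=\varphi+d\beta_e$, and let $e\mapsto\dot\beta(e)$ be the derivative of the family at $0$. The family is \emph{$\delta$-transverse} if the only $\omega\in\cE_\delta(\Nh)$ with $\int_{\Nh}\dot\beta(e)\w\omega=0$ for all $e$ is $\omega=0$.
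\end{dfn}

For $P=A$ or $\Nh$, fix a finite-dimensional space $H_P$ of compactly supported closed 2-forms which represents all of $H^2_{\rm cs}(P)$.

\begin{prop}\label{decomp}
Let $\delta\in(-2,2)$ be noncritical and let $\beta_e$ be $\delta$-transverse. Every 2-form $\gamma\in C^{0,a}_\delta$ can be written as
$$\gamma=\alpha+db+h\quad\text{on }A,\qquad\gamma=\alpha+db+h+\dot\beta(e)|_{\Nh}\quad\text{on }\Nh,$$
where $\alpha\in C^{0,a}_\delta(\Lambda^2_+)$, $b\in C^{1,a}_{\delta+1}(\Lambda^1)$, $h\in H_P$ and $e\in E$ are bounded linear functions of $\gamma$.
\end{prop}

\begin{proof}
Put $E=0$ in the case of $A$. It suffices to find a bounded right inverse for
\begin{equation}\label{asd}
(b,h,e)\mapsto\big(db+h+\dot\beta(e)\big)^-\in C^{0,a}_\delta(\Lambda^2_-).
\end{equation}
By Theorem \ref{fred}, the image of $d^-+d^*$ is the annihilator of the finite-dimensional space of pairs $(\omega,f)=O(\rho^{-4-\delta})$ with $d^*\omega+df=0$. The image of $d^-$ is its projection to the first factor. By linear algebra, this is the annihilator of those $\omega$ for which $(\omega,0)$ is such a pair. These $\omega$ are the closed anti-self-dual forms which are $O(\rho^{-4-\delta})$.

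Suppose that such an $\omega$ annihilates the image of \eqref{asd}. Since it pairs to zero with $H_P$, it is exact by Poincar\'e duality. It then vanishes, by Lemma \ref{vanish} on $A$ and by transversality on $\Nh$. So \eqref{asd} is onto.

The Fredholm property gives a bounded right inverse on the space of $\xi$ such that $(\xi,0)$ is in the image of $d^-+d^*$. This space is closed and of finite codimension, so by surjectivity the right inverse extends over a complement.
\end{proof}

\section{Desingularization: stage 1}\label{s4}

We now immerse $\Nt$ in $M$ so that the pull-back of $\varphi$ has a small primitive.

\subsection{The set-up}\label{s41}

\begin{dfn}\label{match}
A \emph{Jacobi field} is a smooth section $w$ of $TM|_{\Nh}$ with $d(\jmath w)=0$. On the ends we regard it as an $\R^7$-valued function on $C$.

We say that $A$ \emph{matches $N$ at level} $\delta\in(-2,1)$ if $2\lambda-1<\delta$ and
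$$u_A=u_1+\cdots+u_m+q,\qquad q=O(r^{\lambda'}),\quad\lambda'<\delta,\quad m\geq0,$$
where the $u_j$ satisfy two conditions. Each $u_j:C\to\R^7$ is smooth and homogeneous of some degree $\lambda_j\in[\delta,\lambda]$. For some $\kappa>0$, there are Jacobi fields $w_j$ with $w_j=u_j+O(r^{\lambda_j+\kappa})$ on the ends of $\Nh$.
\end{dfn}

If $\delta>\lambda$ this holds with $m=0$. That case is all we need for Theorem \ref{thmA}.

In this section and the next we assume that $A$ is balanced, that it matches $N$ at level $\delta$, and that $\beta_e$ is a $\delta$-transverse family. We increase $\lambda'$, then replace $\lambda$ by $\max(\lambda,\lambda')$, and decrease $\kappa$, to arrange that
\begin{equation}\label{rates}
\max(-2,2\lambda-1)<\lambda'<\delta,\qquad\lambda'\leq\lambda<1,\qquad0<\kappa\leq\mu-1.
\end{equation}
All the assumptions survive a small decrease of $\delta$, so we take $\delta$ to be noncritical.

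\subsection{The approximate solution}

Define
$$w^t=\sum_jt^{1-\lambda_j}w_j,\qquad u^t=\sum_jt^{1-\lambda_j}u_j,\qquad q^t(x)=t\,q(x/t).$$
The ends of $tA$ are the graph of $u^t+q^t$. On the neck,
\begin{equation}\label{pieces}
q^t=O\big(r(t/r)^{1-\lambda'}\big),\qquad u_N+w^t-u^t=O(r^{1+\kappa}).
\end{equation}

Fix a smooth function $\eta:\R\to[0,1]$ which is 0 on $(-\infty,1]$ and 1 on $[2,\infty)$. Define $f_t:\Nt\to M$ to be the inclusion into $V$ on $tK_A$, to be $\exp(w^t)$ on $K_N$, and on the neck to be
$$f_t(x)=x+u^t+\big(1-\eta(4r/\epsilon)\big)q^t+\eta\big(r/(2tR)\big)\,(u_N+w^t-u^t).$$
These definitions fit together smoothly, and depend smoothly on $t$.

The coefficient of $q^t$ differs from 1 only where $r$ is comparable to 1. The other coefficient differs from 1 only where $r$ is comparable to $t$. Let $\iota_t$ and $\iota_N$ be the inclusions of $tA$ and $\Nh$. From \eqref{pieces} we get
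\begin{equation}\label{inner}
f_t-\iota_t=O(\rho^{1+\kappa})\quad\text{on }A(t).
\end{equation}
On $N(t)$ we get $f_t=\exp_{\iota_N}(W_t)$, where
\begin{equation}\label{outer}
W_t-w^t=O\big(\rho(t/\rho)^{1-\lambda'}\big),\qquad W_t=O\big(\rho(t/\rho)^{1-\lambda}\big).
\end{equation}

Now rescale each ball $B_x$, and the target, by $\rho(x)^{-1}$. On $\{\rho\leq t^{1/4}\}$ the difference between $(f_t,\varphi)$ and $(\iota_t,\varphi_0)$ then tends uniformly to zero with all derivatives. On $\{\rho\geq t^{3/4}\}$ the same is true of the difference between $f_t$ and $\iota_N$. These regions cover $\Nt$. So $f_t$ is an immersion for small $t$, and the rescaled data are bounded, with all derivatives, independently of $x$ and $t$.

\subsection{Estimating $f_t^*\varphi$}

\begin{prop}\label{error}
There are $\kappa'>0$ and smooth 2-forms $\psi_t$ on $\Nt$, depending smoothly on $t$, such that
$$d\psi_t=f_t^*\varphi\qquad\text{and}\qquad\|\psi_t\|_{C^{1,a}_{\delta,t}}\leq c\,t^{1-\delta+\kappa'}.$$
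\end{prop}

\begin{proof}
On $A(t)$ put
$$\psi^{\rm in}=f_t^*\psi-\iota_t^*\psi_0.$$
The last term is closed, so $d\psi^{\rm in}=f_t^*\varphi$. By \eqref{inner}, and because $\psi-\psi_0$ vanishes to second order, $\psi^{\rm in}=O(\rho^{1+\kappa})$.

As $A$ is balanced, there is a closed 2-form $y$ on $\Nh$ which near $r=0$ is the pull-back of a form on $\Sigma$ representing $Y(A)$. Then $y=O(\rho^{-2})$. On $N(t)$ put
$$\psi^{\rm out}=G(\iota_N,W_t)-\jmath w^t-t^3y.$$
The last two terms are closed, so $d\psi^{\rm out}=f_t^*\varphi$ by Lemma \ref{homotopy}. Taylor's Theorem and \eqref{outer} give $G(\iota_N,W_t)-\jmath W_t=O\big(\rho(t/\rho)^{2-2\lambda}\big)$. Also $t^3y=O\big(\rho(t/\rho)^3\big)$. Both exponents exceed $1-\lambda'$ by \eqref{rates}. Using \eqref{outer} again,
$$\psi^{\rm out}=O\big(\rho(t/\rho)^{1-\lambda'}\big).$$

We claim that $\psi^{\rm in}-\psi^{\rm out}$ is exact on the neck. By Lemma \ref{homotopy}, $f_t^*\psi-G(\iota_N,W_t)$ is cohomologous there to $\psi|_{\Nh}$. This form and $\jmath w^t$ are exact on the ends, by \S\ref{s22}. Finally, $\iota_t^*\psi_0$ and $t^3y$ both represent $t^3Y(A)$, and they occur with opposite signs. This proves the claim.

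Let $\nu=(1-\lambda')/(1-\lambda'+\kappa)\in(0,1)$, so that our bounds for $\psi^{\rm in}$ and $\psi^{\rm out}$ agree at $\rho=t^\nu$. An exact 2-form $\gamma$ on $[1,2]\times\Sigma$ has the primitive $\int_1^r\partial_r\lrcorner\gamma\,dr+d^*\Delta_\Sigma^{-1}(\gamma|_{r=1})$. Rescaling this formula gives $\psi^{\rm in}-\psi^{\rm out}=db$ on $t^\nu\leq r\leq2t^\nu$, with $b=O(r^{2+\kappa})$. Define $\psi_t=\psi^{\rm in}-d\big(\eta(r/t^\nu)b\big)$ where $\rho\leq2t^\nu$, and $\psi_t=\psi^{\rm out}$ elsewhere.

The function $\rho^{1+\kappa-\delta}$ increases with $\rho$, while
$$\rho^{1-\delta}(t/\rho)^{1-\lambda'}=t^{1-\delta}(t/\rho)^{\delta-\lambda'}$$
decreases. So the norm of $\psi_t$ is at most a multiple of their common value at $\rho=t^\nu$. This gives the estimate, with $\kappa'=(1-\nu)(\delta-\lambda')$.
\end{proof}

\section{Desingularization: stage 2}\label{s5}

\subsection{The deformation map}

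Let $\cN_t$ be the normal bundle of $f_t$, and let $\cX_t=C^{1,a}_{\delta,t}(\cN_t)\oplus E$. Let $\cY_t$ be the Banach space of 2-forms $\gamma$ on $\Nt$ such that $\gamma$ and the distribution $d\gamma$ are both $C^{0,a}$, with the norm
$$\|\gamma\|_{\cY_t}=\|\gamma\|_{C^{0,a}_{\delta,t}}+\|d\gamma\|_{C^{0,a}_{\delta-1,t}}.$$
This choice lets us work with primitives without losing a derivative.

We trivialise the smooth family $(\Nt,\cN_t)$ over $t\in(0,\tau)$. Then $\cX_t$ and $\cY_t$ are fixed spaces with varying norms, and smooth dependence on $t$ makes sense.

\begin{dfn}
For small $\xi=(v,e)\in\cX_t$ let $f_{t,v}=\exp_{f_t}(v)$. The \emph{deformation map} is
$$H_t(\xi)=\psi_t+G(f_t,v)+f_{t,v}^*\beta_e.$$
We write $H_t(\xi)=\psi_t+\ell_t\xi+Q_t(\xi)$, where $\ell_t\xi=\jmath_{f_t}v+f_t^*\dot\beta(e)$ is the linear part.
\end{dfn}

By Lemma \ref{homotopy},
\begin{equation}\label{dH}
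dH_t(\xi)=f_{t,v}^*\varphi_e.
\end{equation}
So both $H_t(\xi)$ and its exterior derivative are pointwise smooth functions of $(t,e,v,\nabla v)$. Hence $H_t(\xi)\in\cY_t$ depends smoothly on $(t,\xi)$.

\begin{prop}\label{quad}
There is $c_0>0$ such that, if $\|\xi\|,\|\xi'\|\leq c_0t^{1-\delta}$ in $\cX_t$, then
$$\|Q_t(\xi)-Q_t(\xi')\|_{\cY_t}\leq c\,t^{\delta-1}\big(\|\xi\|+\|\xi'\|\big)\|\xi-\xi'\|.$$
\end{prop}

\begin{proof}
On a ball $B_x$, rescale lengths by $\rho^{-1}=\rho(x)^{-1}$ and multiply the forms $\varphi$, $\beta_e$ and $Q_t$ by $\rho^{-3}$. The rescaled data have uniformly bounded derivatives. For $\beta_e$ this uses the vanishing at the $z_i$.

Let $|\xi|_x$ be $|e|$ plus the $C^{1,a}$ norm of the rescaled $v$ on the ball. Since $\delta<1$ and $\rho$ is bounded, $|\xi|_x\leq c\rho^{\delta-1}\|\xi\|$. This is small if $c_0$ is. The rescaled $Q_t$ and $dQ_t$ are smooth functions of $(e,v,\nabla v)$ which vanish to second order at zero. So the rescaled $C^{0,a}$ norms of $Q_t(\xi)-Q_t(\xi')$ and of its exterior derivative are at most
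$$c\big(|\xi|_x+|\xi'|_x\big)|\xi-\xi'|_x\leq c\rho^{2\delta-2}\big(\|\xi\|+\|\xi'\|\big)\|\xi-\xi'\|.$$
The contribution of $B_x$ to the $\cY_t$ norm is $\rho^{1-\delta}$ times this, and $\rho^{\delta-1}\leq ct^{\delta-1}$.
\end{proof}

\subsection{A uniform right inverse}

\begin{prop}\label{inverse}
For small $t$ there are linear maps $S_t:\cY_t\to\cX_t$, smooth in $t$, such that $\|S_t\|\leq c$ and $d(\ell_tS_t\gamma)=d\gamma$ for all $\gamma\in\cY_t$.
\end{prop}

\begin{proof}
Let $\mathcal Z_t\subseteq\cY_t$ be the subspace of closed forms, and put $T_t(\xi,\zeta)=\ell_t\xi+\zeta$. We construct a right inverse $R_t$ of $T_t:\cX_t\oplus\mathcal Z_t\to\cY_t$, and take $S_t$ to be its first component.

\emph{Step 1: a right inverse in $C^{0,a}$.} Let $\gamma\in C^{0,a}_{\delta,t}(\Lambda^2)$. Put $\gamma_N=\eta(\rho/t^{1/2})\gamma$ and $\gamma_A=\gamma-\gamma_N$, and regard them as forms on $\Nh$ and $tA$. By Proposition \ref{decomp},
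$$\gamma_A=\alpha_A+db_A+h_A,\qquad\gamma_N=\alpha_N+db_N+h_N+\dot\beta(e)|_{\Nh}.$$
The bounds on $tA$ are independent of $t$. This is because dilation multiplies the norms of 2-forms of weight $\delta$, and of 1-forms of weight $\delta+1$, by the same factor $t^{-2-\delta}$.

Choose cut-offs $\chi_A$ and $\chi_N$ which are fixed functions of $\log\rho/\log t$, as follows. The function $\chi_A$ is 1 for $\rho\leq t^{1/3}$ and 0 for $\rho\geq t^{1/4}$. The function $\chi_N$ is 1 for $\rho\geq t^{2/3}$ and 0 for $\rho\leq t^{3/4}$. Their differentials are $O(\rho^{-1}|\log t|^{-1})$. For small $t$, $\chi_A=1$ on the supports of $\gamma_A$ and $h_A$, and likewise for $N$.

Put $\alpha=\chi_A\alpha_A+\chi_N\alpha_N$. By the observations after \eqref{outer}, $\jmath_{f_t}$ is uniformly injective on $\cN_t$. Its image is $o(1)$-close, with all rescaled derivatives, to $\Lambda^2_+T^*(tA)$ on the support of $\chi_A$ and to $\Lambda^2_+T^*\Nh$ on the support of $\chi_N$. Define $v$ by letting $\jmath_{f_t}v$ be the orthogonal projection of $\alpha$ to this image. Let
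$$\zeta=d(\chi_Ab_A+\chi_Nb_N)+h_A+h_N.$$
Then $(v,e,\zeta)$ is bounded by $c\|\gamma\|$ in the $C^{0,a}_{\delta,t}$ norms, and
\begin{align*}
T_t(v,e,\zeta)-\gamma={}&(\jmath_{f_t}v-\alpha)+d\chi_A\w b_A+d\chi_N\w b_N\\
&+\big(f_t^*\dot\beta(e)-\chi_N\dot\beta(e)|_{\Nh}\big).
\end{align*}
The first three terms have norm $o(1)\|\gamma\|$ by what we have said. The two forms in the last term are $O(|e|\rho^2)$, and their difference tends to zero on compact subsets of $\Nh$. As $\delta<2$, this term has norm $o(1)|e|$. A Neumann series now gives a uniformly bounded right inverse of $T_t$ in the $C^{0,a}_{\delta,t}$ norms.

\emph{Step 2: gaining a derivative.} Apply this right inverse to $\gamma\in\cY_t$. The result satisfies
$$d(\jmath_{f_t}v)=d\gamma-f_t^*d\dot\beta(e)$$
in the sense of distributions. The operator on the left has uniformly injective symbol. Indeed, a 2-form annihilated by wedge product with a nonzero covector has square zero, whereas the wedge square is uniformly positive on $\jmath_{f_t}(\cN_t)$. Interior regularity and the Schauder estimate on the rescaled balls give
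$$\|v\|_{C^{1,a}_{\delta,t}}\leq c\Big(\|d(\jmath_{f_t}v)\|_{C^{0,a}_{\delta-1,t}}+\|v\|_{C^{0,a}_{\delta,t}}\Big)\leq c\|\gamma\|_{\cY_t}.$$
So we have a uniformly bounded $R_t$ for each $t$.

\emph{Step 3: smoothness in $t$.} The operator $T_t$ is smooth in $t$. For $t$ near $t_0$, the operators $R_{t_0}(T_tR_{t_0})^{-1}$ form a smooth family of right inverses, which obey the same bound up to a fixed factor. A convex combination of right inverses is a right inverse. So we can patch these families using a partition of unity on $(0,\tau)$.
\end{proof}

\subsection{The contraction map}

\begin{thm}\label{glue}
Under the assumptions of \S\ref{s41}, there are $\tau>0$ and smooth families of elements $e(t)\in E$ and embeddings $F_t:\Nt\to M$, for $t\in(0,\tau)$, such that
$$F_t^*\varphi_{e(t)}=0\qquad\text{and}\qquad|e(t)|\leq ct^{1-\delta+\kappa'}.$$
The $F_t$ satisfy Definition \ref{model} with $p_i(t)=z_i$.
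\end{thm}

\begin{proof}
Consider the map
$$\mathcal C_t(\xi)=-S_t\big(\psi_t+Q_t(\xi)\big)$$
on the closed ball of radius $t^{1-\delta+\kappa'/2}$ in $\cX_t$. By Propositions \ref{error}, \ref{quad} and \ref{inverse}, we have $\|\mathcal C_t(0)\|\leq ct^{1-\delta+\kappa'}$, and the Lipschitz constant of $\mathcal C_t$ is at most $ct^{\kappa'/2}$. So for small $t$ there is a unique fixed point $\xi_t=(v_t,e(t))$, and $\|\xi_t\|\leq ct^{1-\delta+\kappa'}$. It is smooth in $t$, by uniqueness and the Implicit Function Theorem.

Applying $d\ell_t$ to the fixed point equation gives $dH_t(\xi_t)=0$. By \eqref{dH}, the map $F_t=f_{t,v_t}$ satisfies $F_t^*\varphi_{e(t)}=0$. Moreover,
\begin{equation}\label{small}
\|v_t\|_{C^{1,a}_{1,t}}\leq ct^{\delta-1}\|\xi_t\|\leq ct^{\kappa'}.
\end{equation}
With \eqref{inner} and \eqref{outer}, this shows that $F_t$ is an immersion satisfying (a)--(c) of Definition \ref{model}.

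We turn to regularity. The equation $f_{t,v}^*\varphi_{e(t)}=0$ is a smooth first-order system for $v$. By \eqref{small}, its linearisation at $v_t$ has injective symbol. Difference quotients of $v_t$ therefore solve linear systems with injective symbol, whose coefficients and right-hand sides are bounded in $C^{0,a}$. The Schauder estimate gives $v_t\in C^{2,a}$. By induction $v_t$ is smooth, with bounds locally uniform in $t$. Each $\partial_t^jv_t$ solves a linear system with the same principal part, so by induction on $j$ it has such bounds too. Hence $F_t(x)$ is smooth in $(t,x)$.

Finally, suppose that $F_t(x_t)=F_t(x_t')$ with $x_t\neq x_t'$, along a sequence $t\to0$. The function $t+{\rm dist}(F_t(x),\{z_1,\ldots,z_s\})$ is uniformly comparable to $\rho(x)$. So $\rho(x_t)$ and $\rho(x_t')$ are comparable. Pass to a subsequence, and rescale by $\rho(x_t)^{-1}$ if $\rho(x_t)\to0$. On a compact set containing both points, $F_t$ then converges in $C^1$ to the inclusion of $\Nh$, of some $C_i$, or of a dilate of some $A_i$. These inclusions are embeddings, so $F_t$ is injective on that set for small $t$, a contradiction. Thus $F_t$ is an embedding.
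\end{proof}

\section{Generic closed $\G$ structures}\label{s6}

The goal of this section is the following result.

\begin{thm}\label{generic}
There is a comeagre set $\cP_{\rm reg}\subseteq\cP$ such that $\cO_\delta(N)=0$ for all $\varphi\in\cP_{\rm reg}$, all CS coassociative 4-folds $N$ in $(M,\varphi)$ and all $\delta<1$.
\end{thm}

The usual transversality argument does not apply directly. A cone may have obstructed deformations, and changing $\varphi$ does not alter this, so we cannot expect the space of pairs $(\varphi,N)$ to be a manifold. We prove instead that, for generic $\varphi$, every $N$ follows sufficiently many variations of $\varphi$ to first order. That turns out to be enough.

\subsection{A form of Sard's Theorem}

A bounded operator is \emph{left-Fredholm} if its kernel is finite-dimensional and its image is closed and complemented. Equivalently, it has a left inverse modulo compact operators. This is an open condition.

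\begin{dfn}\label{chart}
Let $\cX$ and $\cY$ be Banach spaces, and let $\mathcal V\subseteq\cX$ and $\cU\subseteq\cP$ be open. A \emph{chart} is a map $\cF(\varphi,x)\in\cY$, defined for smooth 3-forms $\varphi$ on $M$ and $x\in\mathcal V$, such that:
\begin{itemize}
\item[(a)] $\cF$ is linear in $\varphi$ and smooth in $x$, and $\cF$ and all its $x$-derivatives are continuous in $(\varphi,x)$;
\item[(b)] $D_x\cF$ is left-Fredholm at each point of $\cU\times\mathcal V$.
\end{itemize}
\end{dfn}

\begin{lemma}\label{sard}
Let $\cF$ be a chart, let $\cX_0\subseteq\cX$ be a separable subspace and let $\beta$ be a compactly supported 2-form. Let $Z$ be the set of $(\varphi,x)\in\cU\times(\mathcal V\cap\cX_0)$ such that
$$\cF(\varphi,x)=0\qquad\text{and}\qquad\cF(d\beta,x)\notin\operatorname{Im}D_x\cF|_{(\varphi,x)}.$$
Then the projection of $Z$ to $\cP$ is meagre.
\end{lemma}

\begin{proof}
Let $Z_n\subseteq Z$ be the subset on which $\dim\ker D_x\cF=n$. It is second countable. So it suffices to show that each $(\varphi_*,x_*)\in Z_n$ has a neighbourhood in $Z_n$ whose projection is nowhere dense.

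Put $\cF_\varphi(\theta,x)=\cF(\varphi+\theta\,d\beta,x)$ for $\theta\in\R$, and let $K=\ker D_x\cF|_{(\varphi_*,x_*)}$. By the definition of $Z$, the derivative of $\cF_{\varphi_*}$ at $(0,x_*)$ has kernel $0\oplus K$. Its image is closed and complemented. Let $\Pi$ be a bounded projection onto this image, and let $\pi:\cX\to K$ be a bounded projection. Consider the equations
$$\Pi\cF_\varphi(\theta,x)=0,\qquad\pi(x-x_*)=y.$$
Their derivative in $(\theta,x)$ is invertible at the base point. We apply the Implicit Function Theorem with $\varphi$ as a continuous parameter. For $\varphi$ in an open set $\cU'\ni\varphi_*$ and $y$ in an open ball $K'\subseteq K$ about $0$, there is a unique solution $\big(\theta(\varphi,y),x(\varphi,y)\big)$ in a fixed open neighbourhood of $(0,x_*)$. It is smooth in $y$, and $\theta$ and $\partial_y\theta$ are continuous in $(\varphi,y)$. At this solution, $\ker(\Pi D\cF_\varphi)$ is the $n$-dimensional image of $\partial_y(\theta,x)$.

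Take a closed neighbourhood $\cU''\subseteq\cU'$ of $\varphi_*$ and a closed ball $K''\subseteq K'$ about $0$. Define
$$\mathcal B=\{\varphi\in\cU'':\theta(\varphi,y)=0\text{ and }\partial_y\theta(\varphi,y)=0\text{ for some }y\in K''\}.$$
This set is closed, because $K''$ is compact.

Let $(\varphi,x)\in Z_n$ be near $(\varphi_*,x_*)$, and put $y=\pi(x-x_*)$. Then $(0,x)$ is the solution for $(\varphi,y)$. The kernel of $\Pi D\cF_\varphi$ there contains $0\oplus\ker D_x\cF$. Both spaces have dimension $n$, so they are equal. Hence $\partial_y\theta=0$ and $\varphi\in\mathcal B$.

It remains to see that $\mathcal B$ has empty interior. Let $\varphi\in\mathcal B$. For small $h\in\R$ and $y$ near $K''$, uniqueness gives
$$\theta(\varphi+h\,d\beta,y)=\theta(\varphi,y)-h.$$
So $\varphi+h\,d\beta\in\mathcal B$ only if $h$ is a critical value of the smooth function $\theta(\varphi,\cdot)$ on $K'$. By Sard's Theorem, these $h$ form a null set.
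\end{proof}

\subsection{Charts for CS coassociative 4-folds}\label{s62}

We show that countably many charts account for all CS coassociative 4-folds, for all $\varphi\in\cP$.

Fix a countable basis of coordinate balls in $M$. The nonsingular part of any CS coassociative 4-fold is the image of an embedding $f:P\to M$ of the following kind. The manifold $P$ is the interior of a compact manifold with boundary $\Sigma=\bigsqcup_i\Sigma_i$, with a collar coordinate $r$. For some rational $\epsilon>0$, the map $f$ sends $(0,\epsilon]\times\Sigma_i$ into one of the coordinate balls, where
\begin{equation}\label{param}
f(r,\sigma)=z_i+r\,l(\sigma)+u(r,\sigma),\qquad u=O(r^{\mu'}),\quad\mu'\in(1,2).
\end{equation}
Here $(r,\sigma)\mapsto r\,l(\sigma)$ embeds $(0,\infty)\times\Sigma_i$ as a cone. Choose a rational $\mu\in(1,\mu')$ which is noncritical for $N$.

The \emph{type} of $f$ consists of $P$ with its collar and the partition of $\Sigma$, the coordinate balls, $\epsilon$ and $\mu$. There are countably many compact manifolds up to diffeomorphism, so countably many types suffice.

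Let $\mathcal M$ be the set of pairs $(\varphi,f)$ of one type, with $\varphi\in\cP$ and $f^*\varphi=0$. Topologise it by convergence of $\varphi$, of the $z_i$, of $f$ in $C^\infty_{\rm loc}$, of $l$ in $C^\infty$, and of $u$ in every $C^j_\mu$. Each $u$ decays at a rate greater than $\mu$, so it is a limit of maps which vanish near $r=0$. Therefore $\mathcal M$ is second countable.

Fix $(\varphi_*,f_*)\in\mathcal M$, with data $z_{*i},l_*,u_*$. Take the auxiliary metric to be Euclidean near the $z_{*i}$ in the chosen coordinates. Let $\cN_\Sigma\to\Sigma$ be the Euclidean normal bundle of the cones $r\,l_*$, restricted to $r=1$. Choose a complement $\cN$ to $TP$ in $f_*^*TM$ which equals $\cN_\Sigma$ for small $r$. Let $\chi$ be a cut-off which is supported where $r$ is small and equals 1 near $r=0$. Define
$$\cX=(\R^7)^s\oplus C^{1,a}(\cN_\Sigma)\oplus C^{1,a}_\mu(\cN),\qquad\cY=\chi\cY_C\oplus C^{0,a}_{\mu-1}(\Lambda^3T^*P).$$
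Here $\cY_C$ is the space of 3-forms $r^3\gamma_3+r^2dr\w\gamma_2$, where $\gamma_2$ and $\gamma_3$ are $C^{0,a}$ forms on $\Sigma$. For small $x=(p,n,v)\in\cX$ put
$$F_x=\exp_{f_*}(\chi p+\chi r\,n+v),\qquad\cF(\varphi,x)=F_x^*\varphi.$$
Thus $p$ moves the singular points and $n$ deforms the cones, which need not stay coassociative. Let $\cX_0$ be the separable subspace of those $x$ for which $n$ is smooth and $v=O(\rho^{\mu''})$ for some $\mu''>\mu$.

\begin{prop}\label{cover}
The map $\cF$ is a chart on some neighbourhood $\cU\times\mathcal V$ of $(\varphi_*,0)$. For every $(\varphi,f)\in\mathcal M$ close enough to $(\varphi_*,f_*)$, there is $x\in\mathcal V\cap\cX_0$ with $F_x(P)=f(P)$.
\end{prop}

\begin{proof}
Near $r=0$ we have $F_x=z+r(l_*+n)+(u_*+v)$, where $z=z_{*i}+p_i$. Write the coefficients of $\varphi$ along $F_x$ as
$$\varphi(z)+\Big(\int_0^1D\varphi\big(z+\theta(F_x-z)\big)\,d\theta\Big)(F_x-z).$$
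The integral depends smoothly on $x$ in $C^{0,a}_0$. The factor $F_x-z$ is affine in $x$, with values in $C^{0,a}_1\subseteq C^{0,a}_{\mu-1}$. The differential $dF_x$ is also affine in $x$, and is the sum of a homogeneous term and a term in $C^{0,a}_{\mu-1}$. Multiplying out shows that $\cF$ takes values in $\cY$ and is smooth in $x$. Each derivative is bounded by some $C^j$ norm of $\varphi$ on a compact set. This gives (a) of Definition \ref{chart}.

For closed $\varphi$ and $x\in\cX_0$, Cartan's formula gives
\begin{equation}\label{DF}
D_x\cF(\dot x)=d\big(\jmath_{F_x}\dot F\big),
\end{equation}
where $\dot F$ is the variation of $F_x$. Consider this operator at $(\varphi_*,0)$, ignoring the finite-dimensional variable $p$. It is triangular, since $v$ does not affect the $\cY_C$ component.

One diagonal entry is $n\mapsto d\big(\jmath(rn)\big)\in\cY_C$, computed on the cones. It is a differential operator on the compact manifold $\Sigma$. Its symbol is injective, as in Step 2 of Proposition \ref{inverse}, so it has a left parametrix. The other diagonal entry is $v\mapsto d(\jmath v)$. Under the isomorphism $\jmath:\cN\to\Lambda^2_+$, it is the restriction to a direct summand of $d+d^*$, which is Fredholm because $\mu$ is noncritical. Both entries are left invertible modulo compact operators, and hence so is the triangular operator. By openness, (b) holds near $(\varphi_*,0)$.

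Now let $f$ be near $f_*$, with data as in \eqref{param}, and put $p_i=z_i-z_{*i}$. The map $w\mapsto\exp_{f_*}(\chi p+w)$, on vectors $w\in\cN$ with $|w|/\rho$ small, is a tubular neighbourhood. It contains $f(P)$. The composition of $f$ with the projection to $P$ is $C^1$-close to the identity for the complete metric $\rho^{-2}g$, so it is a diffeomorphism. Thus $f(P)$ is the graph of a smooth section $w$ of $\cN$. In the same way, the cones $r\,l$ are the graph of a section $r\,n$ over the cones $r\,l_*$. Put $v=w-\chi r\,n$. As $f\to f_*$, we have $n\to0$ smoothly and $v\to0$ in $C^\infty_{\rm loc}$.

To estimate $v$ near $r=0$, dilate an annulus on which $r$ is comparable to $\varrho$ by $\varrho^{-1}$ about $z_i$. By the Inverse Function Theorem, the section describing one embedded annulus as a graph over another is, in $C^j$, a Lipschitz function of the two parametrisations in $C^{j+2}$. Compare the pair $(r\,l_*+u_*,\,r\,l+u)$ with the pair $(r\,l_*,\,r\,l)$. We find that the rescaled $C^j$ norm of $v$ is bounded by a multiple of the rescaled $C^{j+2}$ norms of $u_*$ and $u$ on a slightly larger annulus.

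It follows that $x=(p,n,v)\in\cX_0$. It also follows that the $C^2_\mu$ norm of $v$ on $\{r\leq r_1\}$ is at most
$$c\,r_1^{\mu'-\mu}+c\,\|u-u_*\|_{C^4_\mu},$$
where $\mu'>\mu$ is the rate of $u_*$. Choosing first $r_1$ small and then $f$ close to $f_*$, we get $x\in\mathcal V$.
\end{proof}

\subsection{Vanishing of the obstruction spaces}

\begin{proof}[Proof of Theorem \ref{generic}]
Cover each $\mathcal M$ by countably many of the neighbourhoods in Proposition \ref{cover}. This gives countably many charts in all. For each coordinate ball, choose a countable $C^0$-dense set of smooth 2-forms compactly supported in it. Apply Lemma \ref{sard} to each chart and each of these forms. Let $\cP_{\rm reg}$ be the complement of the union of the resulting meagre sets.

Let $N$ be a CS coassociative 4-fold for $\varphi\in\cP_{\rm reg}$. Then $\Nh=F_x(P)$ for some point $(\varphi,x)$ of one of the charts, with $x\in\cX_0$. Suppose that $0\neq\omega\in\cO_\delta(N)$. One of the chosen forms $\beta$ is supported away from the singular points and satisfies $\int_{\Nh}\beta\w\omega\neq0$.

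By the definition of $\cP_{\rm reg}$ and \eqref{DF}, there is $\dot x$ such that $d\beta|_{\Nh}=d(\jmath\dot F)$. On the $i$th end, $\dot F$ is the sum of a constant vector $\dot p_i$ and an element of $C^1_1$. By Lemma \ref{move} there is a displacement $(X,\beta')$ with $X(z_i)=\dot p_i$. Then $\alpha=\jmath(\dot F-X)$ is self-dual, $(\beta-\beta')|_{\Nh}-\alpha$ is closed, and both lie in $C^1_1$. Lemma \ref{pairing} and Definition \ref{Odef} now give
$$\int_{\Nh}\beta\w\omega=\int_{\Nh}\beta'\w\omega=0,$$
a contradiction.
\end{proof}

\section{Desingularization: final stage}\label{s7}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose a space $B$ of 2-forms, compactly supported in $M\setminus\{z_1,\ldots,z_s\}$, which is dual to $\cO_\delta(N)$ under the pairing $\int_{\Nh}\beta\w\omega$. Let $E=(\R^7)^s\oplus B$. For small $e=(p,\beta)$, use Lemma \ref{move} to define
$$\beta_e=\beta_p+\phi_p^*\beta,\qquad\text{so that}\qquad\varphi_e=\phi_p^*(\varphi+d\beta).$$
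These forms vanish to second order at the $z_i$.

Suppose that $\omega\in\cE_\delta(\Nh)$ pairs to zero with every $\dot\beta(e)$. Varying $p$ shows that $\omega\in\cO_\delta(N)$, by the comment after Definition \ref{Odef}. Varying $\beta$ then shows that $\omega=0$. So the family is $\delta$-transverse.

Theorem \ref{glue} provides $F_t$ and $e(t)=\big(p(t),\beta(t)\big)=o(t^{1-\delta})$. The image $N'(t)$ of $\phi_{p(t)}\circ F_t$ is coassociative for $\varphi+d\beta(t)$. The maps $\phi_{p(t)}$ converge smoothly to the identity and are affine near the $z_i$. So Definition \ref{model} holds with the points $p_i(t)$. This proves (b), and (a) is the case $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\cP_{\rm reg}$ from Theorem \ref{generic}, and choose $\delta<1$ greater than $-2$ and than every $\lambda_i$. Then $\cO_\delta(N)=0$, so (i) implies (ii) by Theorem \ref{thmB}(a). Clearly (ii) implies (iii). Finally, (iii) implies (i) by Proposition \ref{necessary}.
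\end{proof}

\section{Examples}\label{s8}

\subsection{Every AC model occurs}

The next result shows that Theorem \ref{thmA} has content for every model $A$.

\begin{thm}\label{occur}
Let $A\subseteq\R^7$ be an AC coassociative 4-fold with cone $C$ and any rate $\lambda<1$. There is a noncompact 7-manifold $M$ with a closed $\G$ structure $\varphi$, containing a CS coassociative 4-fold $N$ with one singular point, such that $N$ has a coassociative desingularization modelled on $A$. Moreover, every $\varphi'\in\cP$ near $\varphi$ admits a CS coassociative 4-fold with cone $C$ for which $A$ is balanced.
\end{thm}

\begin{proof}
Fix a noncritical $\delta\in(1,2)$.

\emph{Step 1: a 4-manifold $P$ with $\cE_\delta(P)=0$.} Let $P_0$ be $A$ with the opposite orientation, and identify its ends with $C\cap\{r<1\}$ by $r\mapsto R/r$. Give $P_0$ a metric which is conical on the ends, and flat on an open set $U$ meeting every component. By unique continuation, no nonzero element of $\cE_\delta(P_0)$ vanishes on $U$. So we can choose finitely many distinct points $x_j\in U$, and nonzero $\xi_j\in\Lambda^2_-T^*_{x_j}P_0$, such that the functionals $\omega\mapsto\langle\omega(x_j),\xi_j\rangle$ have no common kernel on $\cE_\delta(P_0)$.

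Up to scale, $\xi_j$ is the K\"ahler form of a complex structure on a flat ball of radius $r_0$ about $x_j$. Blow up $x_j$ using this complex structure. Give the blown-up ball a ${\rm U}(2)$-invariant K\"ahler metric which is the flat one outside radius $\varrho<r_0$. Call the resulting manifold $P_\varrho$, oriented compatibly with $P_0$.

On a blown-up ball, a ${\rm U}(2)$-invariant anti-self-dual form is a function times the K\"ahler form, since stabilisers act nontrivially on $\Lambda^{2,0}$. If the form is closed then the function is constant. If the form is exact then the constant is zero, as the exceptional curve has positive area. So every element of $\cE_\delta(P_\varrho)$ has zero ${\rm U}(2)$-average on each ball.

Suppose that $0\neq\omega_\varrho\in\cE_\delta(P_\varrho)$ along a sequence $\varrho\to0$. By Theorem \ref{fred} there is a compact set $K\subseteq P_0$, which we take to contain the balls, such that
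$$\|\omega\|_{C^{1,a}_{-4-\delta}}\leq c\big(\|d\omega\|_{C^{0,a}_{-5-\delta}}+\|\omega\|_{L^2(K)}\big)$$
for anti-self-dual forms on $P_0$. Normalise $\omega_\varrho$ to have unit $L^2$ norm on the blow-up of $K$. Applying the estimate to a cut-off of $\omega_\varrho$, and using interior estimates, bounds $\omega_\varrho$ uniformly in weight $-4-\delta$ on the ends.

The argument for \eqref{energy} applies on the flat annuli about $x_j$, with no error term and with $k_{S^3}=2$. It shows that the integral of $|\omega_\varrho|^2$ inside radius $r\in[\varrho,r_0]$ is at most $(r/r_0)^4$. So a subsequence converges away from the $x_j$ to a closed anti-self-dual form $\omega$ with $\|\omega\|_{L^2(K)}=1$. Near $x_j$ its components are harmonic and, by the same bound, bounded. Hence it extends smoothly over $x_j$. Its periods vanish, because 2-cycles can be moved off the $x_j$. Thus $\omega\in\cE_\delta(P_0)$. Its ${\rm U}(2)$-averages vanish, so $\langle\omega(x_j),\xi_j\rangle=0$ for all $j$. This forces $\omega=0$, a contradiction.

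We take $P=P_\varrho$ for small $\varrho$. The class $Y(A)$ extends over $P_0$, and hence over $P$.

\emph{Step 2: the ambient manifold.} On the total space of $\Lambda^2_+T^*P$, let $\Theta$ be the tautological 2-form and let $X$ be the Euler vector field. Let $\Omega_V$ be the vertical volume form defined using the Levi-Civita connection. With $\Omega_V$ suitably oriented and scaled, the closed form $\varphi_1=d(\Theta+\frac13X\lrcorner\Omega_V)$ is a $\G$ structure along the zero section $P$. It vanishes on $TP$ and induces the given metric.

Over the ends, use $\jmath$ to identify a neighbourhood of the zero section with a tubular neighbourhood of $C\cap\{r<1\}$ in $\R^7$. Then $\varphi_1=\varphi_0$ at points of $C$. Integrating along the fibres gives $\varphi_1-\varphi_0=d\beta$, where $\beta$ vanishes to second order along $C$. Over the ends, replace $\varphi_1$ by $\varphi_0+d\big(\eta(3r)\beta\big)$. The result is a closed $\G$ structure $\varphi$ on a neighbourhood of $P$, equal to $\varphi_0$ over $r\leq\frac13$. Attach the ball $\{|x|<\frac14\}\subseteq\R^7$ to this neighbourhood to form $M$, and let $N=P\cup\{0\}$.

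Then $A$ is balanced, and $\cO_{\delta'}(N)\subseteq\cE_\delta(P)=0$ for all $\delta'<1$. So Theorem \ref{thmB}(a) applies.

\emph{Step 3: nearby structures.} By the Open Mapping Theorem we can write $\varphi'=\varphi+d\beta$, with $\beta$ small near $N$. Pull back by a diffeomorphism close to the identity and linear near the singular point. As in Lemma \ref{move}, we may then assume that $\beta$ vanishes to second order there.

Form the spaces $\cX$ and $\cY$ of \S\ref{s5} on $\Nh$, with weight $\delta$ and $E=0$. Proposition \ref{decomp} and the Schauder estimate give a bounded map $S:\cY\to\cX$ with $d\jmath S=d$. Let $Q(v)=G(\iota_N,v)-\jmath v$. Since $\delta>1$, the proof of Proposition \ref{quad} gives the quadratic estimate for $Q$ with no factor $t^{\delta-1}$. Since $\delta<2$, the map $v\mapsto\exp(v)^*\beta\in\cY$ is small and has a small Lipschitz constant. So $v\mapsto-S\big(Q(v)+\exp(v)^*\beta\big)$ has a small fixed point $v$, and $\exp(v)^*\varphi'=0$. Interior estimates give $v=O(\rho^\delta)$. The graph of $v$ is therefore CS with cone $C$, and has the same topology as $N$.
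\end{proof}

\subsection{Genericity is needed}

\begin{prop}
There is a closed $\G$ structure which admits a CS coassociative 4-fold with link $\R{\rm P}^3$ and a balanced model of rate $-1$, but which admits no compact nonsingular coassociative 4-fold.
\end{prop}

\begin{proof}
Let $S=\{f_3=0\}\subseteq\C{\rm P}^3$ be a cubic surface whose only singularity is one ordinary double point. Let $f_4$ be a quartic form which is nonzero at that point. Let $Z$ be the smooth locus of the strict transform of $\{f_3+f_4=0\}$ in the blow-up of $\C^4$ at $0$.

In a standard chart $(w,y)\mapsto w(1,y)$, the strict transform has equation $f_3(1,y)+wf_4(1,y)=0$. So $Z$ contains $S$ as the locus $w=0$. The same formula shows that the residue of $dz_{1234}/(f_3+f_4)$ extends to a nowhere vanishing holomorphic 3-form $\Omega$ on $Z$. Let $\omega$ be a K\"ahler form on $Z$. There is a function $h>0$ such that $(h\omega,\Omega)$ is an ${\rm SU}(3)$ structure. On $\R\times Z$, with $x$ the coordinate on $\R$, we get a closed $\G$ structure:
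$$\varphi=dx\w\omega+\operatorname{Re}\Omega,\qquad*\varphi=\tfrac12h^2\omega^2-h^{-1}dx\w\operatorname{Im}\Omega.$$

The subset $N=\{0\}\times S$ is a CS coassociative 4-fold. Its cone is a nondegenerate quadric $\{q=0\}\subseteq\C^3$, with link $\R{\rm P}^3$. The model $A=\{q=1\}$ has rate $-1$, and is balanced because $H^2(\R{\rm P}^3)=0$.

Suppose that $N'$ is a compact, connected, nonsingular coassociative 4-fold. Let $T$ be the tangential part of $\partial_x$ along $N'$. The tangent planes of $N'$ maximise $*\varphi$, so $(n\lrcorner*\varphi)|_{N'}=0$ for normal vectors $n$. Hence $\operatorname{Im}\Omega|_{N'}=-h\,T\lrcorner{\rm vol}$. By Stokes' Theorem,
$$0=\int_{N'}dx\w\operatorname{Im}\Omega=-\int_{N'}h\,dx(T)\,{\rm vol}.$$
Since $dx(T)$ is a positive multiple of $|T|^2$, we get $T=0$.

So $N'$ lies in a slice $\{x\}\times Z$, where it is a complex surface by Wirtinger's inequality. Being compact, it maps to a point of $\C^4$, and so lies in $S$. This is impossible, because $S$ is irreducible and singular.
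\end{proof}

In this example, Theorem \ref{thmB}(b) still desingularizes $N$ for closed $\G$ structures arbitrarily close to $\varphi$.

\end{document}
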